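\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\height}{\operatorname{ht}}
\newcommand{\maxsp}{\operatorname{MaxSp}}
\newcommand{\limsp}{\operatorname{LimsupSp}}

\title{Prescribing the heights of geodesics\\ without negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a cusped hyperbolic manifold of finite volume and dimension at least $3$. We prove that the Markov and Lagrange spectra of each cusp contain a Hall ray for \emph{every} Riemannian metric on $M$ that agrees with the hyperbolic one outside a compact set. More generally, a warped cusp satisfying a mild condition on its fundamental group has a Hall ray, whatever the curvature and the volume of the rest of the manifold. There is no hyperbolicity or genericity assumption on the geodesic flow. We show that the statement is false on every cusped surface. As an application, we obtain Hall rays for Diophantine approximation in Kleinian groups of infinite covolume.\footnote{\textbf{AMS codes:} 53C22, 11J06, 37J46, 53D25. \textbf{Keywords:} geodesics, cusps, Lagrange spectrum, Hall ray, homoclinic orbits.}
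\end{abstract}

\section{Introduction}

Hall \cite{Hal} proved that the classical Markov and Lagrange spectra contain a half-line. Geometrically, every large number is the maximal height of a geodesic in the cusp of the modular surface, and also the asymptotic height of one. For hyperbolic surfaces of finite area, the first property is due to Schmidt and Sheingorn \cite{SS}. The second is due to Artigiani, Marchese and Ulcigrai \cite{AMU}, who also showed that it survives small Lipschitz perturbations of the height function. Moreira and Roma\~na \cite{MR} found intervals in the spectra of generically perturbed negatively curved surfaces. See \cite{CWZ} for a recent analogue in simultaneous approximation.

Parkkonen and Paulin \cite{PP} proved that both spectra contain a universal half-line for every cusped manifold of finite volume, dimension at least $3$ and curvature at most $-1$. They thus identified negative curvature, rather than arithmetic, as a source of Hall's ray.

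All these results use the hyperbolicity of the flow on the whole space. In this paper we show that, from dimension $3$ on, the cusp produces Hall's ray by itself. The rest of the manifold may have conjugate points, elliptic closed geodesics, or infinite volume.

\medskip
Let $M$ be a smooth complete connected Riemannian manifold of dimension $n=d+1$. A \emph{cusp} of $M$ is a closed subset $V$ which is a submanifold with boundary isometric to
$$
\big(N\times[0,+\infty[\,,\;dt^2+f(t)^2g_N\big).
$$
Here $(N,g_N)$ is a closed connected flat $d$-manifold, $f>0$, $f(0)=1$, and for some $\theta\ge1$,
\begin{equation}\label{eq:f}
-f'\asymp f^{\theta},\qquad f''\asymp f^{2\theta-1},\qquad f'''=O(f^{3\theta-2}).
\end{equation}
As usual, $A\asymp B$ means that $A/B$ lies between two positive constants. The main example is the \emph{hyperbolic cusp} $f(t)=e^{-t}$. The case $\theta=1$ also allows variable negative curvature with any pinching. The functions $f(t)=(1+t)^{-\alpha}$ with $\alpha>0$, for which the curvature tends to $0$, satisfy \eqref{eq:f} with $\theta=1+1/\alpha$.

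The \emph{height} $\height:M\to\RR$ is equal to $t$ on $V$ and to $0$ elsewhere. The maximum height (or Markov) spectrum and the asymptotic height (or Lagrange) spectrum are
$$
\maxsp(M,V)=\Big\{\sup_{s\in\RR}\height\gamma(s)\Big\},\qquad
\limsp(M,V)=\Big\{\limsup_{s\to+\infty}\height\gamma(s)\Big\},
$$
where $\gamma:\RR\to M$ ranges over all geodesics. Geodesics have unit speed and need not be minimizing. A \emph{Hall ray} is a half-line $[h_0,+\infty]$ contained in such a spectrum.

We say that $V$ is \emph{weakly malnormal} if $\pi_1V\to\pi_1M$ is injective and its image $P$ satisfies $P\cap gPg^{-1}=\{1\}$ for at least one $g\in\pi_1M$. This is a topological condition.

\begin{theo}\label{theo:main}
Let $M$ be a complete Riemannian manifold of dimension at least $3$, with a weakly malnormal cusp $V$. There exist a compact subset $M_0$ of $M$ and $h_0>0$ such that the following holds for every real $h\ge h_0$.
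\begin{enumerate}
\item[(1)] Some geodesic line stays in $M_0$ except for a single excursion in $V$, whose height is exactly $h$.
\item[(2)] Every point of $M$ is the origin of a bounded geodesic ray $\gamma$ with $\limsup_{s\to+\infty}\height\gamma(s)=h$.
\item[(3)] The number $h$ is a limit of maximal heights of closed geodesics.
\end{enumerate}
In particular, $\maxsp(M,V)$ and $\limsp(M,V)$ contain $[h_0,+\infty]$.
\end{theo}

A parabolic isometry has only one fixed point at infinity, so the cusps of a nonelementary hyperbolic manifold are weakly malnormal. This gives the following persistence result.

\begin{coro}\label{coro:persist}
Let $(M,g_0)$ be a noncompact complete hyperbolic manifold of finite volume and dimension at least $3$. For every Riemannian metric equal to $g_0$ outside a compact set, both spectra of each cusp contain a Hall ray.
\end{coro}

Theorem \ref{theo:main} still applies after taking a connected sum with an arbitrary manifold. It also applies to every nonelementary hyperbolic $3$-manifold with a cusp of rank two, even with infinitely generated fundamental group (see Section \ref{sec:dioph}). If one is satisfied with generic metrics, almost no topological hypothesis is needed.

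\begin{theo}\label{theo:generic}
Let $V$ be a cusp of a manifold $M$ of dimension at least $3$, such that the inclusion $V\subset M$ is not a homotopy equivalence. Consider the complete metrics on $M$ with the given restriction to $V$, with the compact-open $C^\infty$ topology. For an open and dense set of them, both spectra of $V$ contain a Hall ray.
\end{theo}

Although hyperbolic surfaces of finite area have Hall rays, the restriction on the dimension in Corollary \ref{coro:persist} is necessary.

\begin{theo}\label{theo:surface}
On every complete surface with a hyperbolic cusp, the metric can be changed on a compact set so that both spectra of this cusp have gaps at arbitrarily large heights.
\end{theo}

Theorem \ref{theo:main} does not contain the results of \cite{PP}. Their cusps need not be warped products, and their threshold is universal, whereas our $h_0$ depends on the metric.

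\medskip
The proof uses the geodesics that follow one fixed geodesic from the cusp to itself again and again, with a high excursion between two passages. If this fixed geodesic is nondegenerate, they are coded by sequences of large lattice vectors. The coding is in the spirit of Moser's treatment of oscillatory motions \cite{Mos} and of the anti-integrable limit \cite{AA}. Two difficulties remain.

First, a nondegenerate geodesic has to be found without perturbing the metric. We build it from two almost minimizing geodesics, which may be very degenerate, joined by a high excursion. This is reminiscent of the theorem of Burns and Weiss \cite{BW} on topological crossings in surface dynamics, but the argument is one of convex analysis.

Second, the coding gives Cantor sets with very large gaps, to which neither Hall's argument nor the connectedness argument of \cite{PP} applies. We correct the height of one excursion by choosing the letters alternately in its future and in its past. Sums of continued fractions with large partial quotients were studied by Cusick \cite{Cus}, and an alternating algorithm for them was given by Shulga \cite{Shu}, see also \cite{GN}. In our situation the letters have to stay bounded, and each step loses an uncontrolled constant factor. We recover this factor from the fact that a lattice of rank at least $2$ has a dense projection to a line.

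Section \ref{sec:cusp} describes the excursions and the coding. Nondegenerate geodesics are produced in Section \ref{sec:nondeg}, and the alternating construction is carried out in Section \ref{sec:main}. The three theorems above are proved in Section \ref{sec:results}, and the arithmetic application is given in Section \ref{sec:dioph}.

\section{On geodesics returning to a cusp}\label{sec:cusp}

\subsection{Notation and background}

By Bieberbach's theorem, the universal cover of $N$ is the Euclidean space $\RR^d$, and the deck group contains a lattice $L$ of translations. We use $x\in\RR^d$ as a multivalued coordinate on $N=\partial V$.

Along a geodesic in $V$, the \emph{momentum} $p=f(t)^2\dot x\in\RR^d$ is constant, and $\dot t^{\,2}=1-|p|^2/f(t)^2$. A geodesic which enters or exits $V$ transversally is determined by its \emph{data} $(x,p)$ on $\partial V$, where $|p|<1$. Translating $x$ by an element of $L$ does not change the geodesic. Reversing time changes $p$ into $-p$.

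If $p=0$, the geodesic is \emph{vertical}. If a geodesic enters with data $(x,p)$ and $r=|p|>0$, then it makes an \emph{excursion} of height $f^{-1}(r)$ and exits with data $(x+Y(p),p)$, where
$$
Y(p)=\varrho(r)\,\frac{p}{r},\qquad
\varrho(r)=2\int_0^{f^{-1}(r)}\frac{r\,dt}{f^2\sqrt{1-r^2/f^2}}\;.
$$
For a hyperbolic cusp, $\varrho(r)=2\sqrt{1-r^2}/r$.

\begin{lemm}\label{lem:J}
The map $Y$ is a diffeomorphism from a small punctured ball centered at $0$ onto the exterior of a ball. Its inverse $J$ satisfies, with $r=|J(y)|$ and for every $v\ne0$,
\begin{equation}\label{eq:J}
|y|\asymp r^{-\theta},\qquad |DJ(y)v|\asymp r^{\theta+1}|v|,\qquad D^2J(y)=O(r^{2\theta+1}).
\end{equation}
\end{lemm}

\begin{proof}
Let $\mu=-1/(f'\circ f^{-1})$. By \eqref{eq:f}, we have $\mu(s)\asymp s^{-\theta}$, $-\mu'(s)\asymp s^{-\theta-1}$ and $\mu''(s)=O(s^{-\theta-2})$ on $]0,1]$. The substitution $f(t)=rv$ gives
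$$
\varrho(r)=2\int_1^{1/r}\frac{\mu(rv)\,dv}{v\sqrt{v^2-1}},\qquad
\varrho'(r)=2\int_1^{1/r}\frac{\mu'(rv)\,dv}{\sqrt{v^2-1}}-\frac{2\mu(1)}{\sqrt{1-r^2}}\;.
$$
Hence $\varrho\asymp r^{-\theta}$ and $-\varrho'\asymp r^{-\theta-1}$ for $r\le1/2$. One more differentiation gives $\varrho''=O(r^{-\theta-2})$. The singular values of $DY$ are $|\varrho'|$ and $\varrho/r$, and $D^2Y=O(r^{-\theta-2})$. The result follows, since $D^2J=-DJ\circ D^2Y(DJ\,\cdot\,,DJ\,\cdot\,)$.
\end{proof}

\subsection{Following a connection}\label{subsec:coding}

A \emph{connection} is a geodesic line $\gamma$ which is vertical in $V$ on $]-\infty,0]$ and on $[T,+\infty[$, for some $T>0$, with $\gamma(0),\gamma(T)\in\partial V$. It may make excursions in $V$ between these times. It exits at time $0$ with data $(a_0,0)$ and enters at time $T$ with data $(b_0,0)$. The geodesic flow along $\gamma|_{[0,T]}$ induces a local diffeomorphism
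$$
(a,p)\longmapsto(b,p')
$$
from exit data near $(a_0,0)$ to entry data near $(b_0,0)$.

The connection is \emph{nondegenerate} if $\partial p'/\partial a$ is invertible at $(a_0,0)$. This means that two $d$-dimensional families of geodesics are transverse at $\gamma$: the family $\{p=0\}$ of those coming from the cusp and the family $\{p'=0\}$ of those going to the cusp. Equivalently, the index form of $\gamma|_{[0,T]}$, with endpoints free to move on $\partial V$, has trivial kernel.

Assume that $\gamma$ is nondegenerate. The nearby geodesic segments are then parametrized by $(p,p')$. We denote their endpoints by $a(p,p')$ and $b(p,p')$. Since $(a,p)$ and $(b,p')$ are also systems of coordinates, $\partial_2a$ and $\partial_1b$ are invertible. Here and below, $\partial_j$ is the differential with respect to the $j$-th vector variable. Define
$$
\Omega=a_0-b_0+L,\qquad F(p_-,p,p_+)=a(p,p_+)-b(p_-,p)-a_0+b_0 .
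$$
Then $F(0)=0$. We fix a closed ball $B\subset\RR^d$ centered at $0$, so small that $F$ is smooth near $B^3$, that $|F|\le1$ on $B^3$, and that $\partial_1F$ and $\partial_3F$ are invertible on $B^3$. The segments with parameters in $B^2$ lie in a fixed compact subset of $M$.

\begin{lemm}\label{lem:coding}
Let $I$ be an interval in $\ZZ$, and let $p_i\in B$ be given for all $i$ in $I$ or adjacent to $I$. Assume that for every $i\in I$,
\begin{equation}\label{eq:rec}
p_i=J(y_i),\qquad y_i=\omega_i+F(p_{i-1},p_i,p_{i+1}),\qquad \omega_i\in\Omega .
\end{equation}
Then the segments with parameters $(p_i,p_{i+1})$ lie successively on one geodesic, and are separated by single excursions of heights $f^{-1}(|p_i|)$.
\end{lemm}

\begin{proof}
The segment with parameters $(p_{i-1},p_i)$ ends by entering $V$ with data $(b(p_{i-1},p_i),p_i)$. Its continuation exits with data $(b(p_{i-1},p_i)+y_i,p_i)$. By \eqref{eq:rec}, these agree modulo $L$ with the initial data $(a(p_i,p_{i+1}),p_i)$ of the next segment.
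\end{proof}

\section{Existence of nondegenerate connections}\label{sec:nondeg}

\subsection{Inverting a gradient near a degenerate minimum}

The next lemma assumes nothing about the structure of the set of minima. What matters is that the exponent $3/2$ is smaller than the exponent $\theta+1\ge2$ in \eqref{eq:J}. The proof combines the contact point method of Alexandrov with the control of third derivatives by positivity, familiar from \cite{FP}.

\begin{lemm}\label{lem:branch}
Let $u:\RR^d\to\RR$ be continuous, tend to $+\infty$ at infinity, and be smooth near the set $Z$ of its minimum points. Let $U$ be a neighborhood of $Z$. There exists $C>0$ with the following property. For every small $r>0$, and for every $p$ in a subset of the annulus $\{r\le|p|\le2r\}$ of more than half its volume, there is a smooth map
$$
X:B(p,r^{3/2}/C)\to U\qquad\text{with}\qquad \nabla u\circ X=\mathrm{id},\quad \|DX\|\le C/r .
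$$
\end{lemm}

\begin{proof}
We may assume that $U$ is compact and that $u$ is smooth near $U$. The function
$$
v(p)=\max_{x\in U}\big(\langle p,x\rangle-u(x)\big)
$$
is convex and Lipschitz. As $p\to0$, the maximizers approach $Z$. For small $p$, they are therefore at distance more than some fixed $\delta>0$ from $\RR^d- U$.

By Alexandrov's theorem \cite[Chap.~6]{EG}, $v$ has a second order Taylor expansion at almost every point, and the trace of its Hessian is the density of the absolutely continuous part of the positive measure $\Delta v$. Let $\chi\ge0$ be a cutoff equal to $1$ on $B(0,2r)$, supported in $B(0,3r)$, with $|\nabla\chi|=O(1/r)$. Then
$$
\Delta v\big(B(0,2r)\big)\le-\int\langle\nabla\chi,\nabla v\rangle=O(r^{d-1}).
$$
By Markov's inequality, there is a constant $c_1>0$ such that, with $m=c_1r$, we have $D^2v(p)\le m^{-1}\mathrm{Id}$ on more than half of the annulus.

Fix such a $p$. Its maximizer is $x=\nabla v(p)$. The function
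$$
\varphi(z)=u(x+z)-u(x)-\langle p,z\rangle
$$
is nonnegative for $|z|\le\delta$. The inequality $u(x+z)\ge\langle p+mz,x+z\rangle-v(p+mz)$ gives $\varphi(z)\ge m|z|^2/2-o(|z|^2)$. Hence $A=D^2u(x)\ge m\,\mathrm{Id}$.

Let $S=mA^{-1/2}$, so that $\|S\|\le\sqrt m\le\delta$ for small $r$. On the closed unit ball, define $\psi(\xi)=m^{-2}\varphi(S\xi)$. Then
$$
\psi\ge0,\quad \psi(0)=0,\quad \nabla\psi(0)=0,\quad D^2\psi(0)=\mathrm{Id},\quad D^4\psi=O(m^{-2}\|S\|^4)=O(1).
$$
Taylor's formula and the inequalities $\psi(\pm\xi)\ge0$ show that the cubic form $D^3\psi(0)$ is $O(1)$ on the unit sphere. Thus $D^3\psi=O(1)$ on the unit ball, and $D^2\psi\ge\frac12\mathrm{Id}$ on $B(0,c_2)$, where $c_2>0$ does not depend on $r$ or $p$.

On this ball, $\nabla\psi$ is a diffeomorphism onto its image. The image contains $B(0,c_2/4)$, as one sees by minimizing $\psi-\langle q,\cdot\rangle$ for $|q|<c_2/4$. Now
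$$
\nabla u(x+S\xi)=p+m^2S^{-1}\nabla\psi(\xi),\qquad m^2S^{-1}\ge m^{3/2}\,\mathrm{Id}.
$$
So $\nabla u$ has a smooth inverse $X$ on $B(p,c_2m^{3/2}/4)$. On the image of $X$ we have $D^2u\ge A/2$, whence $\|DX\|\le2/m$.
\end{proof}

\subsection{Joining two almost minimizing geodesics}

Assume that $V$ is weakly malnormal. Call \emph{horoballs} the components of the preimage of $V$ in the universal cover $\widetilde M$. Let $H=\RR^d\times[0,+\infty[$ be the horoball with stabilizer $P$, and let $H'=gH$, where $P\cap gPg^{-1}=\{1\}$. These two horoballs are disjoint.

\begin{lemm}\label{lem:dist}
Let $\Sigma$ be either $H'$ or a point of $\widetilde M-H$. The restriction $u$ of $d(\Sigma,\cdot)$ to $\partial H=\RR^d$ satisfies the hypotheses of Lemma \ref{lem:branch}. For $x$ in a neighborhood $U$ of $Z$, the shortest geodesic from $\Sigma$ to $x$ depends smoothly on $x$ and enters $H$ with data $(x,\nabla u(x))$.
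\end{lemm}

\begin{proof}
If $\Sigma$ is a point, then $u$ is clearly proper. Let $\Sigma=H'$, and let $x\in\partial H$, $x'\in\partial H'$ be at distance at most $D$. Write $x=\alpha z$ and $x'=\alpha'z'$, with $\alpha\in P$, $\alpha'\in gPg^{-1}$ and $z,z'$ in fixed compact sets. By proper discontinuity, $\alpha^{-1}\alpha'$ lies in a finite set depending only on $D$. It determines $\alpha$, since $P\cap gPg^{-1}=\{1\}$. Hence $x$ lies in a compact set, and $u$ is proper.

Let $x\in Z$. Every path from $\Sigma$ to the point $(x,t)$ of $H$ crosses $\partial H$, so its length is at least $u(x)+t$. A shortest geodesic from $\Sigma$ to $x$ therefore continues vertically in $H$, and remains minimizing. Thus $x$ lies strictly before the cut point of $\Sigma$ on this geodesic. Consequently $d(\Sigma,\cdot)$ is smooth near $x$, and its gradient at $x$ is vertical and points into $H$. This gradient is the velocity field of the shortest geodesics from $\Sigma$, and its component along $\partial H$ is $\nabla u$.
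\end{proof}

\begin{prop}\label{prop:nondeg}
Every weakly malnormal cusp has a nondegenerate connection.
\end{prop}

\begin{proof}
Take $\Sigma=H'$ in Lemma \ref{lem:dist}. A shortest geodesic from $H'$ is orthogonal to $\partial H'$. Hence, for $x\in U$, the geodesic entering $V$ with data $(x,\nabla u(x))$ comes vertically from the cusp. By reversing time, the geodesic exiting $V$ with data $(x,-\nabla u(x))$ goes vertically to the cusp.

For small $r$, choose $p$ such that Lemma \ref{lem:branch} applies both to $p$ and to $-p$. Let $X_+$ and $X_-$ be the corresponding maps. Let $D_0$ be the covering radius of $L$, and let $\mathcal B$ be the closed ball of center $Y(p)$ and radius $2D_0$. By \eqref{eq:J}, $J(\mathcal B)$ is within distance $O(r^2)$ of $p$. So for small $r$ the map
$$
\Xi(y)=X_+(J(y))-X_-(-J(y))
$$
is defined on $\mathcal B$, and $\|D\Xi\|=O(r)\le1/2$. Choose $\omega\in L$ at distance at most $D_0$ from $Y(p)+\Xi(Y(p))$. Then $y\mapsto\omega-\Xi(y)$ is a contraction of $\mathcal B$. Let $y_0$ be its fixed point and $q_0=J(y_0)$, so that
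$$
X_+(q_0)+Y(q_0)=X_-(-q_0)+\omega .
$$

Consider, for $q$ near $q_0$, the two families of exit data
$$
\big(X_+(q)+Y(q),\,q\big)\qquad\text{and}\qquad\big(X_-(-q)+\omega,\,q\big).
$$
The first consists of geodesics coming from the cusp, and the second of geodesics going to the cusp. They meet at $q=q_0$, which gives a connection. Being smooth and $d$-dimensional, they coincide near this connection with the two families in the definition of nondegeneracy. They are transverse because $(\mathrm{Id}+D\Xi(y_0))\,DY(q_0)$ is invertible.
\end{proof}

\subsection{Generic metrics}

\begin{prop}\label{prop:generic}
Under the hypotheses of Theorem \ref{theo:generic}, the metrics having a nondegenerate connection form an open and dense set.
\end{prop}

\begin{proof}
Openness follows from the implicit function theorem applied to $a\mapsto p'(a,0)$.

For density, fix a metric $g$. The energy on the space of $H^1$ paths with both endpoints on the compact submanifold $\partial V$ satisfies the Palais--Smale condition \cite{Gro}. Suppose that it has no positive critical value. Then every compact family of paths can be deformed to a family of constant paths, the constant paths staying fixed. Hence all relative homotopy sets of $(M,\partial V)$ are trivial, and $V\subset M$ is a homotopy equivalence, contrary to the hypothesis. So there is a nonconstant geodesic segment $\gamma$ orthogonal to $\partial V$ at both ends. A geodesic which enters $V$ vertically never comes back, so $\gamma$ extends to a connection.

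A connection is not periodic, so the segment $\gamma$ has finitely many double points. Choose a small ball outside $V$ which meets $\gamma$ in a single arc, traversed once. Let $\chi\ge0$ be a cutoff supported in this ball, not identically zero on the arc. Put $g_s=(1+s\chi\, d(\cdot,\gamma)^2)\,g$ for $s>0$. Then $\gamma$ is a connection for $g_s$, and its index form on normal vector fields is
$$
I_s(\xi,\xi')=I_0(\xi,\xi')+s\int_\gamma\chi\,\langle\xi,\xi'\rangle .
$$
Suppose that $I_s$ has a nonzero kernel element $\xi_s$ for a sequence $s\to0$. After normalizing their initial data and extracting, these Jacobi fields converge to a nonzero $\xi_0$ in the kernel of $I_0$. From $I_s(\xi_s,\xi_0)=I_0(\xi_s,\xi_0)=0$, we get $\int\chi\langle\xi_s,\xi_0\rangle=0$, and in the limit $\int\chi|\xi_0|^2=0$. This is impossible for a nonzero Jacobi field. So $\gamma$ is nondegenerate for all small $s>0$.
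\end{proof}

\section{The alternating construction}\label{sec:main}

In this section $d\ge2$, and $J,F,B,\Omega$ are as in Section \ref{sec:cusp}. Unless otherwise indicated, the constants in $O(\cdot)$ and $\asymp$ depend only on these objects.

\subsection{Words and their solutions}

Fix a large $\rho_1$. A \emph{letter} is an element $\omega\in\Omega$ with $|\omega|\ge\rho_1$. A \emph{word} is a family $(\omega_i)_{i\in I}$ of letters indexed by an interval $I$ of $\ZZ$. \emph{Boundary momenta} are elements $p_i\in B$, one for each integer $i\notin I$ adjacent to $I$.

\begin{lemm}\label{lem:words}
If $\rho_1$ is large enough, the following assertions hold.
\begin{enumerate}
\item[(1)] For every word and all boundary momenta, the system \eqref{eq:rec} has a unique solution with $|y_i-\omega_i|\le1$ for all $i\in I$. It depends continuously on the boundary momenta.
\item[(2)] If two words are defined and equal on $[i-j,i+j]$, their solutions satisfy $|y_i-y_i'|\le2^{1-j}$, whatever the boundary momenta.
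\item[(3)] For a finite word, put $r_i=|J(\omega_i)|$. The first and second derivatives of $y_i$ with respect to the boundary momenta are $O(1)$, and those of $p_i$ are $O(r_i^{\theta+1})$. If $i$ is an end of $I$, the differential of $y_i$ with respect to an adjacent boundary momentum has singular values $\asymp1$, and that of $p_i$ has singular values $\asymp r_i^{\theta+1}$.
\end{enumerate}
\end{lemm}

\begin{proof}
By \eqref{eq:J}, $J$ and $DJ$ tend to $0$ at infinity. For large $\rho_1$, the right hand side of the second equation in \eqref{eq:rec} therefore defines a $\frac12$-contraction of $\prod_{i\in I}\overline B(\omega_i,1)$ for the supremum distance. This gives (1). Each equation involves only neighboring indices, which gives (2).

The first and second derivatives of this contraction, with respect to the $y_i$ and the boundary momenta, are bounded in the supremum norm independently of the word. Differentiating the fixed point equation twice gives the upper bounds for $y_i$. If $i$ is the right end of $I$, then
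$$
\frac{\partial y_i}{\partial p_{i+1}}=\partial_3F+O\Big(\sup_{|y|\ge\rho_1-1}\|DJ(y)\|\Big),
$$
which has a bounded inverse for large $\rho_1$. At the left end, use $\partial_1F$. The assertions on $p_i=J(y_i)$ follow from \eqref{eq:J}.
\end{proof}

The hypothesis $d\ge2$ is used only in the next lemma.

\begin{lemm}\label{lem:lattice}
There is a unit vector $\nu_*\in\RR^d$ with the following property. For every $\eta>0$ there exists $D>0$ such that, for every $w\in\RR^d$, some $\omega\in\Omega$ satisfies
$$
|\omega-w|\le D\qquad\text{and}\qquad|\langle\nu_*,\omega-w\rangle|\le\eta .
$$
\end{lemm}

\begin{proof}
Choose $\nu_*$ whose scalar products with two basis vectors of $L$ are rationally independent. Then $\langle\nu_*,L\rangle$ is dense in $\RR$. Let $D_0$ be the covering radius of $L$, and let $L'\subset L$ be a finite set such that $\langle\nu_*,L'\rangle$ is $\eta$-dense in $[-D_0,D_0]$. Take a point of $\Omega$ within $D_0$ of $w$, and subtract from it a suitable element of $L'$.
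\end{proof}

\subsection{The induction}

\begin{prop}\label{prop:main}
There exist $\rho_2,R_0>0$ such that, for every $R\ge R_0$, there is a word $(\omega_i)_{i\in\ZZ}$ with $|\omega_i|\le\rho_2$ for all $i\ne0$, whose solution satisfies $|y_0|=R$.
\end{prop}

\begin{proof}
We construct finite words $W_k$ for $k\ge1$. The first is $W_1=(\omega_0)$. The word $W_{k+1}$ is obtained by adding a letter to $W_k$, on the right if $k$ is odd and on the left if $k$ is even.

Let $H_k(p,p')$ be the value of $|y_0|$ for the word $W_k$. Here $p$ is the boundary momentum at the end where the next letter will be added, and $p'$ is the one at the other end. Put
$$
\lambda_k=|\partial_1H_k(0,0)|,\quad \lambda_k'=|\partial_2H_k(0,0)|,\quad
\tau_k=R-H_k(0,0),\quad u_k=\tau_k/\lambda_k .
$$
Thus $\tau_k$ is the error still to be corrected, and $u_k$ is the size of the momentum needed to correct it.

\medskip\noindent\textbf{The constants.}
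We choose in this order a large $C_0$, a large $K$, a small $\eps$ and a large $R_0$. The constants in $O(\cdot)$ and $\asymp$ may depend on $C_0$, but they depend on $K$ only when $K$ appears as a subscript. The notation $o(\cdot)$ refers to $\eps\to0$ with $K$ fixed. All estimates are uniform in $k$ and $R$. Let $B_\eps\subset B$ be the closed ball of center $0$ and radius $\sqrt\eps$, and define
$$
\Lambda_1=1,\qquad \Lambda_k=\eps^{(\theta+1)(k-2)}\quad(k\ge2).
$$

\medskip\noindent\textbf{The inductive assertions.}
With $\|\cdot\|$ the supremum norm on $B_\eps^2$, we require
\begin{enumerate}
\item[(a)] $\Lambda_k/(2K)\le\lambda_k\le2K\Lambda_k$ and $\|\partial_1^2H_k\|\le2K\Lambda_k$;
\item[(b)] $\Lambda_{k+1}/K\le\lambda'_k\le K\Lambda_{k+1}$ and $\|\partial_1\partial_2H_k\|,\ \|\partial_2^2H_k\|\le K\Lambda_{k+1}$;
\item[(c)] $\tau_k>0$ and $\Lambda_{k+2}/C_0\le\lambda_ku_k^{\theta+1}\le C_0\Lambda_{k+2}$.
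\end{enumerate}
These assertions imply
\begin{equation}\label{eq:u}
u_1\asymp_K\eps,\qquad u_k\asymp_K\eps^2\quad(k\ge2),
\end{equation}
and
\begin{equation}\label{eq:lin}
\|\partial_1H_k-\partial_1H_k(0,0)\|=o(\lambda_k),\qquad
\|\partial_2H_k-\partial_2H_k(0,0)\|=o(\lambda'_k).
\end{equation}

\medskip\noindent\textbf{The first letter.}
Let $\omega_0$ be given by Lemma \ref{lem:lattice} with $w=(R-3\eps/2)\nu_*$ and $\eta=\eps/4$. With zero boundary momenta, $y_0=\omega_0+F(0,J(y_0),0)$. For fixed $\eps$, both $y_0-\omega_0$ and $|\omega_0|-\langle\nu_*,\omega_0\rangle$ tend to $0$ as $R\to+\infty$. So if $R_0$ is large, then $\omega_0$ is a letter and $\eps\le\tau_1\le2\eps$.

By Lemma \ref{lem:words}(3),
\begin{equation}\label{eq:base}
\lambda_1\asymp1,\qquad\lambda_1'\asymp1,\qquad D^2H_1=O(1),
\end{equation}
with constants independent of $C_0$ and $K$. We may therefore fix $C_0\ge2^{\theta+2}$ so that (c) holds for $k=1$. Assertions (a) and (b) hold for $k=1$ as soon as $K$ is large enough.

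\medskip\noindent\textbf{The choice of the next letter.}
Assume (a)--(c) at rank $k$, and write $H,\lambda,\lambda',\tau,u$ for $H_k,\lambda_k,\lambda'_k,\tau_k,u_k$. In order to keep the later letters bounded, we leave a definite error $\sigma>0$, defined by
$$
\lambda'\,(\sigma/\lambda')^{\theta+1}=\Lambda_{k+3}.
$$
By (b), $\sigma\asymp_K\eps^2\Lambda_{k+1}$. By (a), \eqref{eq:u} and the inequality $\theta\ge1$, it follows that
\begin{equation}\label{eq:sigma}
\sigma=o(\tau),\qquad \Lambda_{k+2}=O_K(\sigma).
\end{equation}

On the exterior region $J^{-1}(B_\eps)$, define $\Phi(y)=H(J(y),0)-H(0,0)$. Let $\nu$ be the unit vector in the direction of $\partial_1H(0,0)$. By \eqref{eq:lin},
$$
\Phi(y)=\lambda\big(\langle\nu,J(y)\rangle+o(|J(y)|)\big).
$$
Let $E=\{\Phi\ge\tau-\sigma\}$. On $E$ we have $|J(y)|\ge u/2$, so $E$ is compact and $|y|=O(u^{-\theta})$ on $E$.

Choose a unit vector $e$ with $\langle e,\nu\rangle\ge1/\sqrt2$ and $|\langle e,\nu_*\rangle|\ge1/\sqrt2$, by bisecting the smaller of the angles between $\nu$ and $\pm\nu_*$. Then $Y(2ue)\in E$. Let $y_*$ be a point of $E$ at which $|\langle\nu_*,\cdot\rangle|$ is maximal. Comparing it with $Y(2ue)$, we get
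$$
|y_*|\asymp u^{-\theta},\qquad |J(y_*)|\asymp u=o(\sqrt\eps).
$$
In particular $y_*$ is interior to the domain of $\Phi$. By \eqref{eq:J}, \eqref{eq:lin} and (c),
$$
|\nabla\Phi(y_*)|\asymp\lambda u^{\theta+1}\asymp\Lambda_{k+2}.
$$
The maximality of $y_*$ now implies that
\begin{equation}\label{eq:star}
\Phi(y_*)=\tau-\sigma\qquad\text{and}\qquad\nabla\Phi(y_*)\ \text{is parallel to}\ \nu_* .
\end{equation}
Moreover, within distance $O_K(1)$ of $y_*$, we have by (a) and \eqref{eq:J}
\begin{equation}\label{eq:D2Phi}
D^2\Phi=O_K(\lambda u^{2\theta+1})=o(\Lambda_{k+2}).
\end{equation}

Suppose that the new letter $\omega$ is added on the right, the other case being symmetric. Let $\pi(q)$ be the momentum at the right end of $W_k$ when the right and left boundary momenta are $q$ and $0$. Put $G(q)=F(\pi(q),q,0)$. Then $|G|\le1$ and $DG=O(1)$. In the solution for $W_{k+1}$ with zero boundary momenta, the coordinate $y$ attached to the new letter satisfies
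$$
y=\omega+G(J(y)),\qquad \tau_{k+1}=\tau-\Phi(y).
$$

By \eqref{eq:sigma}, there is $\eta>0$, depending only on $K$, such that $\eta\,|\nabla\Phi(y_*)|\le\sigma/4$. We choose $\omega$ by Lemma \ref{lem:lattice}, with this $\eta$ and with $w=y_*-G(J(y_*))$. Then $\omega-y_*=O_K(1)$. Hence
\begin{equation}\label{eq:size}
|\omega|\asymp u^{-\theta},\qquad |J(\omega)|\asymp u,
\end{equation}
and $\omega$ is a letter if $\eps$ is small. We also have $y-y_*=O_K(1)$, and therefore
$$
y-y_*=\omega-w+G(J(y))-G(J(y_*))=\omega-w+o(1).
$$
By \eqref{eq:star} and \eqref{eq:D2Phi}, Taylor's formula gives
\begin{equation}\label{eq:tau}
|\tau_{k+1}-\sigma|=|\Phi(y)-\Phi(y_*)|\le\eta\,|\nabla\Phi(y_*)|+o(\Lambda_{k+2})\le\sigma/2 .
\end{equation}

\medskip\noindent\textbf{Verification of (a) and (b).}
Let $Q(p,p')$ be the momentum attached to the new letter in the solution for $W_{k+1}$. The boundary momentum adjacent to this letter is $p'$. By the uniqueness of solutions,
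$$
H_{k+1}(p,p')=H(Q(p,p'),p).
$$
By \eqref{eq:size}, $Q=O(u)$, so $Q$ takes its values in $B_\eps$. By Lemma \ref{lem:words}(3), $DQ$ and $D^2Q$ are $O(u^{\theta+1})$, and the singular values of $\partial_2Q$ are $\asymp u^{\theta+1}$. We have
$$
\partial_2H_{k+1}=\partial_1H\circ\partial_2Q,\qquad
\partial_1H_{k+1}=\partial_2H+\partial_1H\circ\partial_1Q .
$$
With \eqref{eq:lin} and (c), this gives
\begin{equation}\label{eq:newlambda}
\lambda'_{k+1}\asymp\Lambda_{k+2},\qquad
\lambda_{k+1}=(1+o(1))\lambda'+O(\Lambda_{k+2})=(1+o(1))\lambda' .
\end{equation}

The term $\partial_2^2H$ occurs only in $\partial_1^2H_{k+1}$. All other terms in the second derivatives of $H_{k+1}$ are of one of the following three types.
\begin{itemize}
\item The terms $\partial_1H\circ D^2Q$ are $O(\lambda u^{\theta+1})=O(\Lambda_{k+2})$.
\item The terms $\partial_1^2H(DQ,DQ)$ are $O_K(\Lambda_ku^{2\theta+2})=o(\Lambda_{k+2})$.
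\item The terms $\partial_1\partial_2H(DQ,\cdot)$ are $O_K(\Lambda_{k+1}u^{\theta+1})=o(\Lambda_{k+2})$ if $k\ge2$. If $k=1$, they are $O(u^{\theta+1})=O(\Lambda_3)$ by \eqref{eq:base}.
\end{itemize}
Hence $\partial_1\partial_2H_{k+1}$ and $\partial_2^2H_{k+1}$ are $O(\Lambda_{k+2})$. The constants here and in the first estimate of \eqref{eq:newlambda} do not depend on $K$. So (b) holds at rank $k+1$ if $K$ was chosen large enough. Furthermore,
$$
\|\partial_1^2H_{k+1}\|\le K\Lambda_{k+1}+O(\Lambda_{k+2})\le2K\Lambda_{k+1}.
$$
Together with the second estimate of \eqref{eq:newlambda} and (b) at rank $k$, this proves (a) at rank $k+1$.

\medskip\noindent\textbf{Verification of (c).}
By \eqref{eq:newlambda} and the definition of $\sigma$,
$$
\lambda_{k+1}u_{k+1}^{\theta+1}=(1+o(1))\,(\tau_{k+1}/\sigma)^{\theta+1}\Lambda_{k+3}.
$$
So (c) at rank $k+1$ follows from \eqref{eq:tau}, since $C_0\ge2^{\theta+2}$.

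\medskip\noindent\textbf{Conclusion.}
The words $W_k$ increase to a word indexed by $\ZZ$. By \eqref{eq:u} and \eqref{eq:size}, all its letters except $\omega_0$ have norm $O_K(\eps^{-2\theta})$, a bound which does not depend on $R$. Finally $\tau_k=\lambda_ku_k\to0$. By Lemma \ref{lem:words}(2), the solution satisfies $|y_0|=\lim_kH_k(0,0)=R$.
\end{proof}

\section{Prescribing the heights of geodesics}\label{sec:results}

\subsection{Hall rays in dimension at least three}

\begin{theo}\label{theo:conn}
Let $M$ be a complete Riemannian manifold of dimension at least $3$, with a cusp $V$ which has a nondegenerate connection. Then there exist $M_0$ and $h_0$ for which assertions (1) and (3) of Theorem \ref{theo:main} hold, and both spectra contain $[h_0,+\infty]$.
\end{theo}

\begin{proof}
Let $\rho_2$ and $R_0$ be given by Proposition \ref{prop:main}. Choose a compact set $M_0$ containing the segments with parameters in $B^2$, and all excursions of momentum $J(y)$ with $\rho_1-1\le|y|\le\rho_2+1$. Choose $h_0>\max_{M_0}\height$ so large that $R=\varrho(f(h))\ge R_0$ for every $h\ge h_0$. For such an $h$, Proposition \ref{prop:main} and Lemma \ref{lem:coding} give (1).

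Let $(\omega_i)_{i\in\ZZ}$ be the word obtained, and let $w_j=(\omega_{-j},\dots,\omega_j)$. Consider the one-sided word $w_1w_2w_3\cdots$, with any boundary momentum. By Lemma \ref{lem:words}(2), the height of the excursion attached to the central letter of $w_j$ tends to $h$. All other excursions stay in $M_0$. The corresponding geodesic ray is therefore bounded, and has asymptotic height $h$.

The periodic word $\cdots w_jw_jw_j\cdots$ has a periodic solution, by uniqueness. It defines a closed geodesic, whose maximal height tends to $h$ as $j\to+\infty$. This proves (3). The value $+\infty$ is given in both spectra by a vertical geodesic.
\end{proof}

Theorem \ref{theo:generic} follows from Theorem \ref{theo:conn} and Proposition \ref{prop:generic}.

\begin{proof}[Proof of Theorem \ref{theo:main}]
By Proposition \ref{prop:nondeg} and Theorem \ref{theo:conn}, it remains only to prescribe the origin $o\in M$ in (2).

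Index the word $w_1w_2w_3\cdots$ of the previous proof by the integers $i\ge2$. For every boundary momentum $q=p_1\in B$, the momentum $p_2=p_2(q)$ of its solution is continuous in $q$. The ray exiting $V$ with data $(a(q,p_2(q)),q)$ is bounded and has asymptotic height $h$.

Choose a lift $\Sigma$ of $o$ outside $H$, which is possible since $H$ and $gH$ are disjoint. Apply Lemmas \ref{lem:dist} and \ref{lem:branch} with a small $r$. We obtain $p$ and $X$ such that, for every $q$ in the domain of $X$, a geodesic from $o$ enters $V$ with data $(X(q),q)$. It exits with data $(X(q)+Y(q),q)$. It suffices to find $\omega\in L$ and $y$ such that
\begin{equation}\label{eq:origin}
y=\omega+a\big(J(y),p_2(J(y))\big)-X(J(y)).
\end{equation}

Let $D_0$ be the covering radius of $L$, and let $\mathcal B$ be the closed ball of center $Y(p)$ and radius $D_0+\sup_{B^2}|a|+1$. As in the proof of Proposition \ref{prop:nondeg}, for small $r$ the map $X\circ J$ is defined on $\mathcal B$ and differs there from $X(p)$ by $O(r)\le1$. Also $J(\mathcal B)\subset B$. Choose $\omega\in L$ within $D_0$ of $Y(p)+X(p)$. The right hand side of \eqref{eq:origin} then maps $\mathcal B$ continuously into itself, and Brouwer's theorem gives a solution.
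\end{proof}

\subsection{Destroying Hall's ray on a surface}

\begin{proof}[Proof of Theorem \ref{theo:surface}]
After shrinking the cusp, we may assume that $V=(\RR/\ZZ)\times[0,+\infty[$ and that the metric is $dt^2+\ell^2e^{-2t}dx^2$ on a neighborhood of $V$, for some $\ell>0$. In this proof, the momentum is the scalar product $p$ of the velocity with $\partial_x$. An excursion with small momentum $p$ has height $\log(\ell/|p|)$, and it changes $x$ by $2/p+O(p)$.

\medskip\noindent\textbf{The metric.}
Let $\lambda=\sqrt2$ and $\alpha=\lambda/(1+\lambda)$, so that $1-\alpha=0.414\ldots$ The map $\iota(x)=1-x/\lambda$ sends the long arc $A_1=[0,\alpha]$ onto the short arc $A_2=[\alpha,1]$. Let $A'=[\frac1{100},\alpha-\frac1{100}]$.

Since $\iota$ reverses orientation, we can embed a band $A'\times[0,1]$ in an outer collar of $V$, meeting $V$ only along its two ends, with $(x,0)$ glued to $x$ and $(x,1)$ glued to $\iota(x)$. We arrange that near these ends the point $(x,s)$ has cusp coordinates $(x,-s)$ and $(\iota(x),s-1)$ respectively. Give the band a metric $ds^2+\phi(s)^2dx^2$, where $\phi>0$ is smooth and
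$$
\phi(s)=\ell e^{s}\ \text{ near }0,\qquad \phi(s)=\ell\lambda^{-1}e^{1-s}\ \text{ near }1 .
$$
This metric agrees with the original one near both ends. Using a slightly wider band and a partition of unity, extend it to a metric which is unchanged on $V$ and outside a compact set.

The vector field $\partial_x$ is a Killing field in the band. So a geodesic exiting $V$ with small momentum $p$, at a point $x$ in a fixed compact part of the interior of $A'$, crosses the band. It enters $V$ at $\iota(x)+O(p)$ with momentum $-\lambda p$. Conversely, a geodesic exiting at $\iota(x)$ with momentum $p$ enters at $x+O(p)$ with momentum $-p/\lambda$. In this second case, the new excursion is higher than the previous one by $\log\lambda$.

\medskip\noindent\textbf{The gaps.}
Since $\lambda$ is irrational, Kronecker's theorem gives positive numbers $r_j\to0$ such that
$$
2/r_j\to1/3\qquad\text{and}\qquad 2/(\lambda r_j)\to0\qquad\text{in }\RR/\ZZ .
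$$
Choose open intervals $I_j$ containing $\log(\ell/r_j)$, so short that these limits hold uniformly when $r_j$ is replaced by $\ell e^{-h}$ with $h\in I_j$. We claim that, for large $j$, every excursion of height $h\in I_j$ has an excursion of height $h+\log\lambda$ among the three before it or the three after it.

After reversing time if necessary, the given excursion has momentum $p>0$. Let $x_0$ be its entry point, and put $x_i=x_0+i/3$. It exits at $x_1+o(1)$, where $o(1)$ refers to $j\to+\infty$.

Call a point of $\RR/\ZZ$ \emph{safe} if it is at distance at least $1/30$ from $0$ and from $\alpha$. Safe points are well inside the ends of the band. Since $1-\alpha-2/30>1/3$, at least one of $x_0,x_1,x_2$ is a safe point of $A_2$, and at most one of the three is not safe.

If $x_1$ is a safe point of $A_2$, the next excursion has height $h+\log\lambda$. If $x_0$ is one, the previous excursion has this height. Otherwise $x_2$ is a safe point of $A_2$, and one of $x_0,x_1$ is a safe point of $A_1$.

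Suppose that it is $x_1$. The geodesic crosses the band and enters $V$ at $\iota(x_1)+o(1)$ with momentum $-\lambda p$. As $2/(\lambda p)=o(1)$ modulo $1$, it exits at $\iota(x_1)+o(1)$. It then crosses the band backwards, and enters at $x_1+o(1)$ with momentum $p$. It exits at $x_2+o(1)$, so the following excursion has height $h+\log\lambda$. If instead $x_0$ is a safe point of $A_1$, the same argument applies in negative time, because $x_0-1/3=x_2$. This proves the claim.

Suppose that a geodesic has its supremum or its upper limit of heights equal to some $h\in I_j$. It then has excursions with heights in $I_j$ arbitrarily close to $h$, at arbitrarily late times in the second case. By the claim, the supremum or the upper limit is at least $h+\log\lambda$, a contradiction. So both spectra avoid $I_j$ for all large $j$.
\end{proof}

\section{An application to Diophantine approximation}\label{sec:dioph}

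Let $\Gamma$ be a nonelementary torsion-free discrete subgroup of $\mathrm{PSL}_2(\CC)$ in which the stabilizer of $\infty$ is a lattice of translations of $\CC$. The points $r=a/c$ of $\Gamma\infty-\{\infty\}$, where $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$, play the role of rational numbers, with denominator $q(r)=|c|$. The \emph{approximation constant} of $z\in\CC-\Gamma\infty$ is
$$
c_\Gamma(z)=\liminf_r\;q(r)^2\,|z-r|,
$$
where $r$ leaves every finite subset of $\Gamma\infty-\{\infty\}$.

\begin{coro}\label{coro:dioph}
There exists $c_0>0$ such that every number in $]0,c_0]$ is the approximation constant of a limit point of $\Gamma$.
\end{coro}

\begin{proof}
By Shimizu's lemma, the horoball of points of Euclidean height at least $s_0$ in the upper halfspace is precisely invariant for large $s_0$. It projects to a weakly malnormal cusp $V$ of $\Gamma\backslash\mathbb H^3$.

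The image of this horoball based at $r$ has Euclidean diameter $1/(s_0q(r)^2)$. The vertical line over $z$ therefore reaches in it the height $-\log(2s_0q(r)^2|z-r|)$, whenever this number is positive. So if a ray ending at $z$ has asymptotic height $h\in\,]0,+\infty[$, then $c_\Gamma(z)=e^{-h}/(2s_0)$. Now apply Theorem \ref{theo:main}(2). The ray obtained is bounded in the quotient, so its endpoint is a limit point outside $\Gamma\infty$.
\end{proof}

\noindent\textbf{Remark.} For groups of finite covolume, Corollary \ref{coro:dioph} is due to Parkkonen and Paulin. The first arXiv version of \cite{PP} states the asymptotic result for geometrically finite manifolds, but the density hypothesis used in its proof forces the limit set to be the whole sphere. In Corollary \ref{coro:dioph}, the limit set may be a Cantor set, and $\Gamma$ need not be finitely generated.

\end{document}
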